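\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\smean}{\overline{\sigma}}

\begin{document}

\title{The average complexity of the normal surface solution space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms in three-dimensional topology begin by listing normal
surfaces, and the length of this list for a typical input has so far been
studied only by experiment. We analyse it for a triangulation chosen uniformly
from all closed 3-manifold triangulations with $n$ tetrahedra. In standard
coordinates the mean number of vertex normal surfaces lies between $(5/3)^n$
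and $3^n$ for large $n$, which disproves a conjecture of Burton. In
quadrilateral coordinates the mean is $\exp(O(n^\gamma))$ for some $\gamma<1$,
and the surfaces can be listed within the same expected time. The mean and
maximum numbers of fundamental surfaces are both $2^{\Theta(n^2)}$. The main
tool is a structure theorem: almost every triangulation is assembled, apart
from $O(n^\gamma)$ tetrahedra, from four explicit blocks.
\end{abstract}

\section{Introduction}

Normal surface theory, developed for algorithmic use by Haken \cite{haken},
represents surfaces in a triangulated 3-manifold by integer points of a
polyhedral cone. An algorithm that seeks a particular kind of surface usually
lists a finite generating set and tests its members. Three such sets are in
common use:
\begin{itemize}
\item the \emph{vertex surfaces} in standard coordinates, whose number we
denote by $\sigma$;
\item the vertex surfaces in Tollefson's \emph{quadrilateral coordinates}
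\cite{tollefson}, whose number is $\sigma^Q$;
\item the \emph{fundamental surfaces}, whose number is $\sigma^F$.
\end{itemize}

The worst case has received steady attention. For a triangulation with $n$
tetrahedra, Hass et~al.\ \cite{hlp} prove that $\sigma\le128^n$ and
$\sigma^F\le2^{O(n^2)}$. For closed triangulations, Burton
\cite{complexity,faces} obtains $\sigma\in O(14.556^n)$ and
$\sigma^Q\in O(3.303^n)$, and constructs examples with
$\sigma\in\Theta(17^{n/4})$. Further exponential families are given by Burton,
Paix\~ao and Spreer \cite{bps}.

Much less is known about the average case. Let $\smean_n$, $\smean^Q_n$ and
$\smean^F_n$ be the means over all isomorphism classes of closed 3-manifold
triangulations of size $n$. On the basis of a complete census for $n\le9$,
Burton \cite[Conjecture~2]{complexity} conjectures that
\begin{equation}\label{e-conj}
\smean_n<\smean_{n-1}+\smean_{n-2}\quad\text{for all }n\ge3,
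\end{equation}
and hence that $\smean_n\in O(\phi^n)$, where $\phi\simeq1.618$ is the golden
ratio.

The obstacle to proving anything of this kind, as noted in \cite{bps}, is that
random triangulations are poorly understood. Dunfield and Thurston \cite{dt}
show that a random gluing of tetrahedra is almost never a manifold, and remark
on the difficulty of describing those that are. The number of triangulations
is known to be superexponential \cite{adj,pachner}. For the subclass of
orientable \emph{coloured} triangulations, Chapuy and Perarnau \cite{cp} find
it to be $n^{n/6}\ee^{O(n)}$. To decide (\ref{e-conj}) we need a count of all
triangulations, with an error that is smaller than exponential.

After fixing notation in Section~\ref{s-prelim}, we prove the following.
\begin{itemize}
\item In Sections~\ref{s-coarse}--\ref{s-construct} we show that almost every
triangulation consists, apart from $O(n^\gamma)$ tetrahedra, of four types of
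block, where $\gamma<1$ is a constant. The number of triangulations is
\[
\Bigl(\frac{\lambda n}{3\ee}\Bigr)^{n/3}\exp(O(n^\gamma)),
\qquad\lambda=\frac{12\,(95+21\sqrt{21})}{59}\simeq38.895
\]
(Theorem~\ref{t-census}).

\item In Section~\ref{s-average} we deduce that $(5/3)^n\le\smean_n\le3^n$ for
all large $n$ (Theorem~\ref{t-standard}). In particular, (\ref{e-conj}) and its
asymptotic consequence are both false.

\item By contrast, $\smean^Q_n\le\exp(O(n^\gamma))$, and the quadrilateral
vertex surfaces can be enumerated in expected time $\exp(O(n^\gamma))$
(Theorem~\ref{t-quad}). The choice of coordinates therefore decides whether
enumeration is exponential on average.

\item Finally, the mean and the maximum of $\sigma^F$ are $2^{\Theta(n^2)}$
(Theorem~\ref{t-fund}), so the quadratic exponent of Hass et~al.\ cannot be
improved.
\end{itemize}

No proof relies on a computer search. Like Chapuy and Perarnau, we count using
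the planarity of vertex links. The moves of Section~\ref{s-coarse} are
elementary relatives of the crushing operation of Jaco and Rubinstein
\cite{jr}, and cycles of folded tetrahedra already appear in the examples of
\cite{complexity,bps}.

\section{Preliminaries}\label{s-prelim}

A \emph{gluing} of size $n$ consists of $n$ tetrahedra whose faces are affinely
identified in pairs. It need not be connected or a manifold. Each of its $2n$
faces has two \emph{halves} (the tetrahedron faces that form it), three
\emph{sides} and three \emph{corners}. The $6n$ tetrahedron edges, joined
across the $6n$ sides, fall into cycles. These cycles are the \emph{edges} of
the gluing, and their lengths are the \emph{degrees}. An edge is
\emph{invalid} if it is identified with itself in reverse, and \emph{valid}
otherwise.

The vertex links together form a closed surface $L$ with $4n$ triangles. Its
0-cells are the directed edges, which we call \emph{arrows}; an arrow lies in
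the link of its tail. The reverse of $x$ is $\bar x$, so that $x=\bar x$
precisely when $x$ is invalid. The 1-cells of $L$ are the corners: the corner
at $a$ of a face $abc$ joins the arrows $ab$ and $ac$. If there are $v$
vertices, $e$ valid edges and $r$ invalid edges, then
\begin{equation}\label{e-euler}
\chi(L)=2e+r-2n\le2v.
\end{equation}
The gluing is \emph{spherical} if equality holds, that is, if every link is a
sphere. A \emph{triangulation} is a connected spherical gluing with $r=0$.
These are the closed 3-manifold triangulations of \cite{complexity}, orientable
or not.

The \emph{mass} of a family of gluings of size $n$ is the number of its members
with labelled tetrahedra and tetrahedron vertices, divided by $n!\,24^n$.
Equivalently, it is the sum of $1/|\mathrm{Aut}|$ over isomorphism classes. We
use the same term for partial gluings and for gluings with extra data. A
triangulation has at most $24n$ automorphisms, so mass and number agree for
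triangulations to within this factor. Throughout, $c$ denotes a positive
absolute constant whose value may change.

A face is a \emph{cone} if one corner, the \emph{apex}, is a loop in $L$. The
opposite side is its \emph{base}. A transverse orientation of a face gives each
of its sides a direction along the corresponding edge cycle.

\begin{lemma}\label{l-cone}
In a spherical gluing, the two sides at the apex of a cone receive opposite
directions. If their common edge is valid, then so is the base.
\end{lemma}

\begin{proof}
The first claim says that the loop is two-sided. If the base were invalid, the
two base corners would form a simple closed curve in $L$. They would induce
opposite directions of rotation at one of its arrows and the same direction at
the other. The curve would then be one-sided.
\end{proof}

A \emph{snapped ball} is a tetrahedron $aa'bc$ with $abc$ glued to $a'bc$; we
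call the result its \emph{folded face}. The edge $bc$ has degree one, and the
other two faces are cones whose apexes $b,c$ are the \emph{tips}. A link
triangle has two sides folded together precisely when it lies at a tip. A
\emph{bead} is a vertex formed by gluing cones of two different snapped balls,
apex to apex. The vertex $a$ is never a bead. Hence there are at most $n$
beads, and each face has at most two corners at beads. Inserting another
snapped ball into the cone at a bead, respecting the direction of the base,
adds one tetrahedron, one bead and two valid edges.

A \emph{switch} takes distinct faces $a_1b_1c_1$ and $a_2b_2c_2$ and pairs their
four halves differently, matching $a$ with $a$, $b$ with $b$ and $c$ with $c$.
Call the new faces $a'_ib'_ic'_i$. The increase in $v$ is at most the number of
independent identifications among the new vertices in the list
\begin{equation}\label{e-ident}
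a'_1=a'_2,\qquad b'_1=b'_2,\qquad c'_1=c'_2.
\end{equation}
On the edge cycles a switch acts as three \emph{exchanges}, which we perform in
the order $ab$, $ac$, $bc$. Each one \emph{splits} a cycle in two,
\emph{merges} two cycles, or \emph{twists} a cycle by reversing part of it, and
each preserves the parity of $r$. So a split adds $2$ to $2e+r$, unless it
produces two invalid edges; a merge subtracts $2$, unless it merges two invalid
edges; and in all other cases $2e+r$ is unchanged.

A \emph{normal surface} meets each tetrahedron in triangles (of four types) and
quadrilaterals (of three types). The counts of these form a non-negative vector
in $\R^{7n}$ that satisfies the \emph{matching equations}: the two halves of a
face contain equally many arcs around each corner. A real non-negative solution
is \emph{admissible} if it uses at most one quadrilateral type in each
tetrahedron. Then $\sigma$ counts the admissible extreme rays of the solution
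cone, and $\sigma^F$ counts the non-zero admissible integer solutions that are
not sums of two others.

Tollefson \cite{tollefson} shows that a non-negative integer vector in
$\R^{3n}$, with at most one type in each tetrahedron, gives the quadrilateral
counts of a normal surface if and only if it satisfies one linear equation for
each edge. In this equation a quadrilateral contributes $+1$ or $-1$ each time
it meets the edge, according to whether it slopes up or down as we travel
around the edge cycle. The admissible extreme rays of this smaller cone are
counted by $\sigma^Q$.

\section{Coarse Bounds}\label{s-coarse}

We first show that almost every triangulation can be turned, by about $n/3$
switches, into a gluing that consists mostly of snapped balls. Put
$D=6\log(n+2)$.

\begin{defn}[Move]
In a spherical gluing, suppose that distinct faces satisfy $a_ib_i=x$ and
$a_ic_i=y$ for $i=1,2$, where $x$ is a valid arrow of degree at most $D$ and
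$y\ne\bar x$. A \emph{move at $x$} is the following switch. If $x\ne y$, the
corners $a_1,a_2$ cut their link into two discs, and we pair halves that face
the same disc. If $x=y$, they cut it into two monogons and a bigon. We then
choose the labels so that the sides $a_1b_1,a_2b_2$ bound one angle of the
bigon, and we pair the two halves that face the bigon.
\end{defn}

Call a gluing \emph{$d$-reducible} if at most $(n-v)/3+d$ moves can turn it
into a gluing with at least $n-d$ beads.

\begin{theorem}\label{t-coarse}
The spherical gluings of size $n$ with $v$ vertices and $r=0$ have mass at most
$n^{(n-v)/3}D^{O(n)}$. Those that are not $d$-reducible have mass at most
$n^{(n-v)/3-cd}D^{O(n)}$.
\end{theorem}

Moves can create invalid edges, and we account for this with a potential
function. Let $v_\times$ be the number of vertices that meet an invalid edge,
and put
\[
H=\tfrac13\bigl(n-v-\tfrac25(r+v_\times)\bigr).
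\]

\begin{lemma}\label{l-move}
A move preserves sphericity, and subdivides the vertices without merging any.
It has one of three types:
\begin{enumerate}[(a)]
\item the third exchange is a split, $v$ rises by $3$, and $H$ falls by at
least $1$;
\item the third exchange is a split, $v$ rises by $2$, and $H$ falls by at
least $16/15$;
\item the third exchange is a merge or twist, $v$ rises by $1$ or $2$, and $H$
falls by at least $4/15$.
\end{enumerate}
If the third exchange is a split or twist, then $b'_1$ and $b'_2$ are distinct
vertices.
\end{lemma}

\begin{proof}
Corresponding corners of the two faces lie at the same vertex, so no vertices
merge. By construction, each of the first two exchanges splits off a valid
cycle. (If $y$ is invalid, the cycle around $y$ in $L$ double covers the edge
cycle, and the valid piece comes from the shorter of its two arcs.) Thus $2e+r$
rises by $6$, $4$ or $2$ in total. By (\ref{e-euler}), $v$ rises by at least
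$3$, $2$ or $1$ respectively, and sphericity is preserved if it rises by no
more.

For a total of $6$ this is immediate from (\ref{e-ident}). For a total of $4$,
the sides $b'_ic'_i$ lie on the same edge or are both invalid, so the last two
identifications in (\ref{e-ident}) are equivalent. For a total of $2$, these
sides are the same arrow, so both identifications are trivial. This proves
sphericity, and also the last claim.

The value of $r$ is unchanged and $v_\times$ does not fall, except in two
cases. If the third exchange produces two invalid edges, they lie at the
distinct vertices $b'_1,b'_2$, and $r+v_\times$ rises by at least $3$. This is
type~(b). If it merges two invalid edges, then $v$ rises by $2$ and
$r+v_\times$ falls by at most $3$. The bounds on $H$ follow.
\end{proof}

\begin{lemma}\label{l-simple}
In a spherical gluing, let $x$ be a valid arrow of degree at most $D$ that is
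not adjacent to $\bar x$ in $L$, and suppose there is no move at $x$. Then no
two corners join $x$ to the same arrow. If there is a loop at $x$, then the link
containing $x$ consists of two folded triangles.
\end{lemma}

\begin{proof}
Two such corners would lie in the same face $abc$, say at $a$ and $b$. Either
$ac=ba$, so that the corner at $a$ joins $x$ to $\bar x$, or else $ab=ba$ and
$ac=bc=x$, contrary to Lemma~\ref{l-cone}. In a triangle beside a loop at $x$,
the other two sides join $x$ to the same arrow. They therefore coincide, and the
triangle is folded.
\end{proof}

Call a spherical gluing \emph{terminal} if it admits fewer than $n/D$ moves. Let
$B$ be its number of beads, and put $v_1=v-B$ and $\kappa=n-B+v_1$.

\begin{lemma}\label{l-terminal}
The terminal gluings of size $n$ with given $H$ and $\kappa$ have mass at most
$n^{H-c\kappa}D^{O(n)}$.
\end{lemma}

\begin{proof}
\emph{Encoding.} There are only exponentially many rooted planar maps of a
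given size \cite{tutte}, so there are $\ee^{O(n)}$ choices for $L$ with its $v$
components ordered. To recover the gluing we need, for each edge, the
correspondence between the cyclic sequences of cells around $x$ and around
$\bar x$. Call an edge \emph{known} once we have this. If two sides of a face are
known, then we can match up its three corners, and so the third side is known.
We always apply this \emph{closure rule} for as long as possible.

Edges whose data is supplied directly are \emph{seeds}. A set of $p$ seeds can
be specified in $n^p\ee^{O(n)}$ ways. Some seeds are \emph{free}: these will come
with pairwise disjoint paths in $L$ from $x$ to $\bar x$, possibly of length
zero. We mark these paths and give one of $O(\deg x)$ alignments for each, at a
total cost of $\ee^{O(n)}$. Let $p$ count the remaining \emph{paid} seeds.
Forgetting the order of the links divides the count by $v!\ge n^v\ee^{-n}$. The
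mass of the gluings so encoded is therefore at most $n^{p-v}\ee^{O(n)}$.

We choose the seeds one component at a time, and for now all notation refers to
one component. Suppose it has $m$ edges that admit a move or have degree greater
than $D$. We claim that we can achieve
\begin{equation}\label{e-seeds}
p-v\le H-c\kappa+O(m+1).
\end{equation}
We may assume that there are at least two tetrahedra.

\emph{Early edges.} Take as free seeds the edges for which $\bar x$ is equal or
adjacent to $x$. Pay for the $m$ edges above, the sides of one face, and the
edge along the apex sides of the cone at each bead. Call the edges and arrows
known at this point \emph{early}, and the others \emph{late}. By
Lemma~\ref{l-simple}, late arrows meet no parallel corners and no loops. It
follows that every edge of a snapped ball is early. So is every side of a face
that has two sides on the same edge.

The beads account for $B$ valid edges on their cones, and at least $B$ further
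edges of degree one. If there are $\ell$ late edges, we can therefore write
\begin{equation}\label{e-edges}
n+v-r/2=e=2B+e_1+\ell,\qquad e_1\ge0.
\end{equation}

\emph{Steps.} While some edge is unknown, connectivity gives a tetrahedron
$abcd$ in which the face $abc$ is known but $da,db,dc$ are not. A \emph{step}
takes one of these three as a seed and applies the closure rule. The arrows in
$U=\{da,db,dc\}$ lie on three distinct edges, so the step reveals $w\ge3$
edges. Let $\bar U$ be the set of their reverses.

If $w=3$ and a corner joins $U$ to $\bar U$, then some arrow of $U$ has a path of
length two to its reverse within $U\cup\bar U$, and we take it as a free seed.
Let $\ell_1$ be the number of edges revealed by these free steps and by steps
with $w\ge4$. The number of paid steps is at most $\ell/3-\ell_1/12$. Using
(\ref{e-edges}) and $v_\times\le v_1$, we obtain
\[
p-v\le B+\frac{\ell}{3}-\frac{\ell_1}{12}-v+O(m+1)
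\le H-\frac{v_1}{5}-\frac{r}{30}-\frac{e_1}{3}-\frac{\ell_1}{12}+O(m+1).
\]
Since $\kappa=e_1+\ell+r/2$, the claim (\ref{e-seeds}) will follow once we show
that $\ell\in O(\ell_1+v_1)$.

Call a step \emph{plain} if $w=3$, no corner joins $U$ to $\bar U$, and neither
set contains all the arrows of a link. Suppose there are $s$ plain steps, and
put $\ell_2=\ell-3s\le\ell_1+3v_1$. A step \emph{finishes} a tetrahedron if it
reveals its last unknown edge. Such a tetrahedron has a corner joining two of
the $2w$ new arrows. These corners form a simple planar graph, so a step
finishes at most $12w$ tetrahedra.

We can do better for a plain step. No face has three newly revealed sides, since
one of its corners would join $U$ to $\bar U$. So in a finished tetrahedron the
previously known edges divide the four vertices as $3+1$ or as $2+2$. The first
kind has a link triangle spanning $U$ or $\bar U$, and there is at most one of
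each. The second kind has two link triangles with a side in $U$. Only three such
positions are available around the triangle spanning $U$, so there is at most
one tetrahedron of this kind.

Thus a plain step finishes at most three tetrahedra. Let $s^*$ plain steps
finish exactly three, and call them \emph{full}. In a full step the $2+2$
tetrahedron shares two of the faces $dab,dbc,dca$, and so two sides of $abc$ lie
on the same edge. Hence all sides of $abc$ are early. The link triangles at
$a,b,c$ then have one late arrow each, and these three arrows span a triangle.

Now let $\Delta$ be a component of the subcomplex of $L$ spanned by the late
arrows, with $|\Delta|$ arrows. Let $\tau_i$ triangles of $L$ have exactly $i$
arrows in $\Delta$. Then $\Delta$ has $(3\tau_3+\tau_2)/2$ corners, so
\[
\tau_1+\tau_2+\tau_3=2|\Delta|+\tau_1-2\chi(\Delta).
\]
Each triangle counted by $\tau_1$ has two distinct early arrows, and each early
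arrow lies in an even number of these triangles. Hence $\tau_1\ne1$. If
$\tau_1=0$, the triangles meeting $\Delta$ fill a whole link; this happens at
most $v_1$ times. Otherwise $\chi(\Delta)\le1$, and $\tau_1-2$ is at least the
number of full steps with $\bar U\subseteq\Delta$, since each contributes $3$ to
$\tau_1$. Every triangle with a late arrow belongs to a tetrahedron finished by
some step. Summing over $\Delta$ gives
\[
4\ell+s^*-4v_1\le4(2s+s^*+12\ell_2).
\]
As $s^*\le s$, we find $s\le44\ell_2+4v_1$. This proves (\ref{e-seeds}).

\emph{Small components.} Call a component \emph{small} if it has at most $D/6$
tetrahedra and admits no move. Here we have a second encoding: pay for a spanning
tree of edges, which shows which links belong to the component, and then record
the gluing outright at a cost of $D^{O(1)}$ per tetrahedron. This has $p-v=-1$.
We claim that
\begin{equation}\label{e-small}
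e\ge2v-2+\max(0,v_\times-2).
\end{equation}
Given this, $3(H+1)=e-2v+3+r/10-2v_\times/5\ge1/5$, and so $p-v\le H-1/15$.

To prove (\ref{e-small}) we may assume $v\ge2$. Start from a face and add
tetrahedra one at a time across faces. By Lemma~\ref{l-simple}, a vertex
appearing for the first time brings three new valid edges, unless its link
consists of two folded triangles. In that case it brings two, and meets no
invalid edge. If some face has exactly two distinct vertices, start there; it has
at least two valid edges by Lemma~\ref{l-cone}, and (\ref{e-small}) follows.
Otherwise every tetrahedron has four distinct vertices, so $r=0$ and
$e\ge3v-6\ge2v-2$.

The better of the two encodings gives $p-v\le H-c\kappa$ for every small
component. In the whole gluing there are $O(n/D)$ other components, and their
values of $m$ total $O(n/D)$. Since $n^{O(n/D)}=\ee^{O(n)}$, the lemma follows.
\end{proof}

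\begin{proof}[Proof of Theorem~\ref{t-coarse}]
We apply random moves until the gluing is terminal, and count the ways of going
back. To control edges of high degree we use the weight
\[
\omega(\tri)=\prod_{\text{vertices }u}|u|^4\Big/\prod_{\text{edges }f}(\deg f)^2,
\]
where $|u|$ is the number of triangles in the link of $u$. Both $\omega$ and
$1/\omega$ are at most $\ee^{O(n)}$.

Consider a move from $\tri$ to $\tri'$. For each vertex that is subdivided take
the size of its second largest part, and let $\mu$ be the greatest of these
sizes. The vertices contribute a factor $O(\mu^{-4})$ to
$\omega(\tri)/\omega(\tri')$. A split into cycles of lengths $i,j$ contributes at
most $\min(i,j)^2$, and a merge of such cycles at most $4/\min(i,j)^2$.

The first exchange contributes at most $D^2$, as does the second if $x=y$.
Suppose $x\ne y$. The curve formed by the corners $a_1,a_2$ does not separate
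the corners $b_1,b_2$, since both meet $\bar x\notin\{x,y\}$. The same holds for
$c_1,c_2$ if $y$ is valid. If $y$ is invalid, these two corners meet $y$
antipodally to $a_1,a_2$, and so both lie in the longer arc. Hence each of the
two discs becomes a union of links of $\tri'$. One disc therefore has $O(\mu)$
triangles, and the second exchange contributes $O(\mu^2)$. By the last claim of
Lemma~\ref{l-move}, a third split contributes $O(\mu^2)$, and a twisted edge has
degree $O(\mu)$.

It follows that $\omega(\tri)/\omega(\tri')$ is $O(D^4)$ for types (a) and (b).
For type~(c) it is $O(D^4/j^2)$, where $j$ is the distance between the sides
$b'_ic'_i$ along their common edge cycle. Given $\tri'$, there are $O(n^2)$
possible switches, of which $O(n)$ have a given $j$. So the sum of
$\omega(\tri)/\omega(\tri')$ over moves leading to $\tri'$ is $O(n^2D^4)$ for
types (a) and (b), and $O(nD^4)$ for type~(c).

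Now choose each move uniformly from those available, so that each has
probability at most $D/n$. There are $O(n)$ moves in all, since $v$ keeps rising.
Fix the sequence of types, with $g_a,g_b,g_c$ of each, and fix the final values
$H^*$ and $\kappa$. There are $\ee^{O(n)}$ such outcomes. By
Lemmata~\ref{l-move} and~\ref{l-terminal}, the mass of starting gluings, each
weighted by its probability of this outcome, is at most
\[
n^{g_a+g_b+H^*-c\kappa}D^{O(n)}\le n^{(n-v)/3-(g_b+g_c)/15-c\kappa}D^{O(n)}.
\]
This gives the first statement. The final gluing has at least $n-\kappa$ beads
and at most $n+\kappa$ vertices, so $g_a\le(n+\kappa-v)/3$. If the starting
gluing is not $d$-reducible, then every outcome has $g_b+g_c+\kappa>d$. This gives
the second statement.
\end{proof}

\section{Typical Cases}\label{s-typical}

We now sharpen Theorem~\ref{t-coarse}. For a triangulation $\tri$, let $\delta$
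be the least non-negative integer such that at most $(n-v)/3+\delta$ arbitrary
switches turn $\tri$ into a gluing with at least $n-\delta$ beads. The
\emph{defect} of $\tri$ is $d=\delta+v$; note that $1\le d\le3n$. Put
$\xi=(5-\sqrt{21})/2$, so that
\begin{equation}\label{e-lambda}
\frac1\lambda=\frac{\xi(1-\xi)^2}{4}-\frac{\xi^2}{8}-\frac{\xi^3}{6},
\end{equation}
and $\xi$ is a critical point of the cubic on the right. Write
$M_n=(\lambda n/3\ee)^{n/3}$.

\begin{theorem}\label{t-upper}
There are at most $M_n\,n^{-cd}(nD/d)^{O(d)}$ triangulations of size $n$ and
defect $d$.
\end{theorem}

The proof rests on a description of triangulations of small defect.

\begin{defn}[Blocks]
For $i=1,2,3$, take a tetrahedron $aa'bc$ in which $a,a'$ have colour $i$, and
$b,c$ have the other two colours from $\{1,2,3\}$. Its \emph{axis} is $aa'$, and
its \emph{ports} are the faces $aa'b$ and $aa'c$, with \emph{apexes} $b$ and $c$.
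Arrange the first $j$ of these tetrahedra in a cycle, and glue $a'bc$ of each to
$abc$ of the next, preserving colours. For $j=1,2,3$ this gives the blocks
$S,Y,Z$ respectively; thus $S$ is a snapped ball. The block $X$ is a single
tetrahedron with two opposite edges as axes, each of which carries two ports.

The two ports of $S$ are \emph{caps}. The two ports of $Y$ with apex of colour
$3$ are \emph{through ports}. All other ports are \emph{sources}, so that
$X,Y,Z$ have $4,2,6$ sources. A gluing of two ports is \emph{proper} if it
matches their apexes.
\end{defn}

The blocks $S,X,Y,Z$ have masses $1/4$, $1/8$, $1/4$, $1/6$. We will repeatedly
use the following \emph{return property}: an edge cycle that enters a cap or
through port by one side at the apex comes back out by the other, with its apex
end preserved, after two or three tetrahedron edges.

Form a graph on the ports by joining properly glued ports, and joining the two
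through ports of each $Y$. Its components are paths and cycles, which we call
\emph{wires}.

\begin{lemma}\label{l-blocks}
A triangulation of defect $d$ contains blocks, no two sharing a tetrahedron,
that cover all but $O(d)$ tetrahedra. All but $O(d)$ ports are properly glued,
and all but $O(d)$ wires run from a source to a cap. The numbers of blocks
satisfy
\begin{equation}\label{e-counts}
k_X+k_Y+2k_Z=n/3+O(d),\qquad k_S=2k_X+k_Y+3k_Z+O(d).
\end{equation}
\end{lemma}

\begin{proof}
We can obtain $\tri$ by at most $n/3+d$ switches from a gluing $\tri^*$ with at
least $n-\delta$ beads. Begin with each face of $\tri^*$ in its own
\emph{group}, and unite two groups whenever a switch involves halves from both.
Suppose a group ends with $j$ faces and $i\ge j-1$ switches. The gluings of
$\tri$ identify corners of these $j$ faces. Treat all their non-bead corners as
a single point, and let $\rho$ be the number of independent identifications that
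remain. Then $\rho\le3i$ and $\rho\le2j$.

Since $\tri$ has only $v$ vertices, $\sum\rho\ge n-\delta-v$, and so
$\sum(3i-\rho)\le4d$. If $\rho<3i$, then $3i-\rho\ge\max(1,j-3)\ge j/4$. If
$\rho=3i$, then $j\le3$ and $i=j-1$. Moreover, all but $O(d)$ faces of $\tri^*$
are cones at beads or folded faces with two bead tips. We conclude that all but
$O(d)$ faces lie in groups that have $\rho=3i$ and contain only faces of these
two kinds.

In such a group the corners fall into three classes, each with one corner from
every face. Since $\rho=3(j-1)$, no class has two non-bead corners. This leaves
the following possibilities.
\begin{itemize}
\item A single cone, which remains glued as before.
\item One, two or three folded faces with their non-bead corners in different
classes. Their tetrahedra form a block $S$, $Y$ or $Z$.
\item A folded face and a cone, where the non-bead corner of the folded face
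matches the apex. The tetrahedron becomes a block $X$, with its two new ports
glued to the two halves of the cone.
\end{itemize}
This proves the claims about tetrahedra and ports. The equations
$\sum\rho=n+O(d)$ and $k_S+k_X+2k_Y+3k_Z=n+O(d)$ give (\ref{e-counts}).

The apexes along a closed wire, or along a wire between two caps, form an entire
vertex of $\tri$. So there are at most $d$ such wires. By (\ref{e-counts}) the
numbers of sources and caps differ by $O(d)$, and therefore only $O(d)$ wires
join two sources.
\end{proof}

Fix such blocks for each $\tri$. Call an $X$, $Y$ or $Z$ \emph{good} if each of
its sources is properly glued to a cap or through port; all but $O(d)$ are good.
To \emph{snap} a good block is to turn its tetrahedra into snapped balls,
reversing the operation in the list above. This takes one switch for $Y$, two
for $Z$, and one for $X$, where we may choose either axis to become the base of
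the cones. Let $\tri^\flat$ be the result of snapping all good blocks, using
$k=n/3+O(d)$ switches. The snapped balls that come from blocks form maximal
properly glued sequences, open or cyclic, which we call \emph{runs}.

\begin{lemma}\label{l-snap}
For every choice of axes, $\tri^\flat$ is spherical, has $r=0$, has $v+3k$
vertices, and has $O(d)$ runs.
\end{lemma}

\begin{proof}
We follow the edge cycles using the return property. Snapping $X$ cuts the edge
through its four non-axis edges into three, and splits off one edge of degree
one. Snapping $Y$ cuts the edge through its sources into two, and splits off two
edges of degree one. Snapping $Z$ cuts each of three edges into three. All the
pieces are valid, and the other good blocks remain good. So $e$ rises by $3k$,
and (\ref{e-euler}) and (\ref{e-ident}) give the first three claims.

There are $O(d)$ open runs by Lemma~\ref{l-blocks}. The apexes inside runs
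account for $n-O(d)$ vertices, which leaves $O(d)$ others. Each cyclic run is a
component and contains one of these others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
Write $E$ for any factor of the form $(nD/d)^{O(d)}$. This absorbs polynomials
in $n$, as well as choices of $O(d)$ objects from $O(n)$. Fix $v$, $\delta$ and
$k$.

\emph{Counting $\tri^\flat$.} Shorten every run of length greater than four to
length four, and call the result the \emph{core}. It is spherical with $r=0$,
and has $n_0\in O(d)$ tetrahedra and $v_0$ vertices, where $n_0-v_0=n-v-3k$.

A shortened run has three consecutive beads. The three faces at the middle bead
have different multisets of vertices, and this persists under moves because
vertices never merge. So no sequence of moves ever involves these faces. Any
sequence of moves in the core therefore gives a sequence of switches in
$\tri^\flat$ that preserves the deleted beads. If the core is $d'$-reducible, it
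follows that $\delta\le d'$.

In particular $\delta\le n_0$, and if $\delta\ge1$ then the core is not
$(\delta-1)$-reducible. Apply Theorem~\ref{t-coarse} to the core. Replacing the
base $n_0$ by $n$ costs a factor $(n/n_0)^{O(n_0)}\le E$, and so does restoring
the runs. Hence the possible gluings $\tri^\flat$ have mass at most
\begin{equation}\label{e-flat}
n^{(n-v)/3-k-c\delta}E.
\end{equation}

\emph{Counting the ways back.} We recover $\tri$ from $\tri^\flat$ by specifying
the groups of faces that form the good blocks, and their switches. We give each
$X$ weight $1/2$, to allow for the choice of axis. We claim that the weighted
number of choices is at most $(\lambda n/3\ee)^kE$. Multiplying by
(\ref{e-flat}) then gives $M_n\,n^{-v/3-c\delta}E$, as required.

Orient each wire, away from a source end if it has one. Let each good block
\emph{claim} the apexes in $\tri^\flat$ that come from its sources, and for $Y$
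also the apex of the through port by which the wire leaves. So $X$ claims its two
tips and the apex of its cone, $Y$ claims three tips, and $Z$ claims six. Claims
can coincide only at the end of a wire between two sources. After setting aside
$O(d)$ blocks, the claims are distinct beads inside runs, and $O(d)$ such beads
are unclaimed.

If we set aside $i$ blocks of types $X,Y$ and $j$ of type $Z$, they can be chosen
in at most $O(n^2)^iO(n^3)^j/(i!\,j!)\le n^{i+2j}E$ ways. They use $i+2j$
switches. It therefore suffices to prove the claim for the remaining blocks, to
which $k_X,k_Y,k_Z$ and $k=k_X+k_Y+2k_Z$ now refer.

Read along the runs, breaking at unclaimed beads and cutting open cyclic runs.
Write $\mathsf P$ for two beads claimed as the tips of the tetrahedron between
them, and $\mathsf C$ for a bead claimed as the apex of the cone of an $X$. Write
$\mathsf L$ or $\mathsf R$ for the only claimed tip of a tetrahedron of $Y$,
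according to the side on which that tetrahedron lies. We obtain $O(d)$ words,
none containing $\mathsf{RL}$. In total they have $k+k_Z$ letters $\mathsf P$,
$k_X$ letters $\mathsf C$, and $k_Y$ letters $\mathsf L$ or $\mathsf R$.

Put $\alpha=4/(\xi\lambda)$ and $\beta=2\xi^2/3$. Give
$\mathsf P,\mathsf C,\mathsf L,\mathsf R$ the weights
$\alpha+\beta,\ \xi/2,\ \xi,\ \xi$, which sum to $1+\xi^2$ by (\ref{e-lambda}).
The generating function by length for words avoiding $\mathsf{RL}$ is then
\[
\frac{1}{1-(1+\xi^2)z+\xi^2z^2}=\frac{1}{(1-z)(1-\xi^2z)}.
\]
Evaluating at $z=1-d/4n$ shows that there are at most
$(\alpha+\beta)^{-k-k_Z}(2/\xi)^{k_X}\xi^{-k_Y}E$ possible lists of words.

Given the words, there are $(k+k_Z)!/(6^{k_Z}k_Z!)$ ways to distribute the
letters $\mathsf P$ among the blocks. For $X$ and for $Y$ there are two ways to
match the corners and two ways to pair the halves. For $Z$ there are eight of
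each. The weighted total is therefore at most
\[
k!\binom{k+k_Z}{k}(\alpha+\beta)^{-k-k_Z}
\Bigl(\frac4\xi\Bigr)^{k_X+k_Y}\Bigl(\frac{32}{3}\Bigr)^{k_Z}E
\;\le\;k!\,\alpha^{-k}\Bigl(\frac4\xi\Bigr)^{k_X+k_Y}
\Bigl(\frac{32}{3\beta}\Bigr)^{k_Z}E=k!\,\lambda^kE.
\]
Since $k=n/3+O(d)$, the claim follows from Stirling's formula.
\end{proof}

\section{Explicit Constructions}\label{s-construct}

We turn to lower bounds, which we obtain by arranging trees of blocks around a
few edges of high degree.

\begin{defn}[Cluster]
In each $Y$, designate one through port as its \emph{input}. All other ports of
$X,Y,Z$ are \emph{outputs}. A \emph{cluster} is a collection of blocks, properly
glued in the pattern of a tree, in which every input and every cap is glued to
an output and there are no other gluings. Its blocks $S$ are called
\emph{ties}.
\end{defn}

The gluings join the axes of a cluster into paths, each ending at two unglued
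outputs. We call these paths \emph{segments}. By induction on the number of
blocks, a cluster with $j$ segments has $2j-3$ tetrahedra.

\begin{defn}[Assembly]
Take $K$ clusters with $s$ segments in total. Direct the segments and arrange
them in $m$ cyclic sequences. Between each pair of consecutive segments,
properly glue a new block $S$, called a \emph{separator}, so that the $m$
resulting axis edges are valid. This \emph{assembly} has $3(s-K)$ tetrahedra.
\end{defn}

\begin{lemma}\label{l-assembly}
A connected assembly is a triangulation.
\end{lemma}

\begin{proof}
By the return property, the edges other than the axes are valid, and we can
count them block by block. Each $S$ has its edge of degree one, and the outputs
of $X,Y,Z$ lie on $1,2,3$ edges respectively. So $e=n+m$. Every wire begins at a
source, whose apex is identified within its block with an end of an axis. Both
ends of an axis are the same vertex, so $v\le m$. Equality therefore holds in
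(\ref{e-euler}).
\end{proof}

We can \emph{pad} an assembly to any larger size by replacing one separator with
a run of snapped balls. Each extra tetrahedron adds one vertex and two edges, so
the result is still a triangulation.

Give a family of clusters the generating function $U(t)$, in which each cluster
contributes its mass times $t^{2j}$; thus $t$ marks the unglued ports. There are
$2^ss!$ ways to order and direct $s$ segments. We cut this list into $m$ nearly
equal parts and close each into a cycle. A separator contributes mass
$\frac14\cdot2^3=2$, and validity costs a factor of $2$ for each cycle. So these
assemblies, with their starting points marked, have mass
$2^{-m}4^ss!\,[t^{2s}]U^K/K!$.

\begin{lemma}\label{l-saddle}
Fix $b\ge1$. Suppose that $t^2/4b-U(t)$ has a critical point $t_0>0$ inside its
disc of convergence, with value $1/\Lambda>0$. Then for every large $n$ there
are $s,K$ with $0\le n-3(s-K)\in O(\sqrt n)$ and
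\[
(4b)^ss!\,[t^{2s}]U^K/K!\;\ge\;(\Lambda n/3\ee)^{n/3}\exp(-O(\sqrt n\log n)).
\]
\end{lemma}

\begin{proof}
Put $\nu=\Lambda(n/3-A\sqrt n)$ for a large constant $A$, and
$K=\lfloor\nu U(t_0)\rfloor$. Normalise the terms of $U(t_0)$ to give a
probability distribution on $j$. The sum of $K$ independent samples has mean
$\nu t_0^2/4b+O(1)$ and variance $O(n)$. By Chebyshev's inequality, some
$s=\nu t_0^2/4b+O(\sqrt n)$ satisfies
$[t^{2s}]U^K\ge U(t_0)^Kt_0^{-2s}/O(\sqrt n)$. Stirling's formula now bounds our
expression below by $(\nu/\ee)^{s-K}\exp(-O(\sqrt n))$, and
$s-K=\nu/\Lambda+O(\sqrt n)$.
\end{proof}

\begin{theorem}\label{t-census}
There is a constant $\gamma<1$ for which the following holds. The number of
triangulations of size $n$ is $M_n\exp(O(n^\gamma))$. For large $n$ and every
$d\ge n^\gamma$, the proportion with defect at least $d$ is at most $n^{-cd}$.
\end{theorem}

\begin{proof}
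Use $m=1$ and clusters without ties. Such a cluster is an $X$ or a $Z$ with a
tree of blocks $Y$ on each output. Attaching a $Y$ contributes mass
$\frac14\cdot2\cdot2=1$, so
\[
U=y^4/8+y^6/6,\qquad y=t+y^3.
\]
By (\ref{e-lambda}), $t^2/4-U$ has a critical point with value $1/\lambda$ where
$y^2=\xi$. This lies inside the disc of convergence because $\xi<1/3$. Apply
Lemma~\ref{l-saddle} with $b=1$, and pad to size $n$. The triangulation
determines the assembly once we know the padding and the starting point. So there
are at least $M_n\exp(-O(\sqrt n\log n))$ triangulations.

If $\gamma_0\in(\frac12,1)$ is close enough to $1$, then the factor
$(nD/d)^{O(d)}$ in Theorem~\ref{t-upper} is at most $n^{cd/2}$ for
$d\ge n^{\gamma_0}$. For smaller $d$ it is $\exp(O(n^{\gamma_0}\log n))$. Any
$\gamma\in(\gamma_0,1)$ will do.
\end{proof}

Next we describe normal surfaces in blocks. Suppose that both $aa'b$ and $aa'c$
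are cones with base $aa'$; we then call $aa'bc$ a \emph{wedge}. This applies to
every tetrahedron of an assembly, a good block or a block $S$. A normal surface
meets $ab$ and $a'b$ equally often, and likewise $ac$ and $a'c$. It follows that
the two quadrilateral types meeting $aa'$ have equal coordinates. In an
admissible solution both are therefore zero, and the triangle coordinates at $a$
and $a'$ are equal. Call their common value the \emph{height} of the axis. The
\emph{load} of a port is the number of arcs around its apex.

Let $h_i$ and $q_i$ be the height and quadrilateral coordinate of the $i$th
tetrahedron of $S$, $Y$ or $Z$. Let $u_l$ be the triangle coordinate at a colour
$l$ that belongs to no axis. For $X$, write $q$ for the quadrilateral coordinate
and $h_1,h_2$ for the two heights. The matching equations inside a block leave
these parameters free and non-negative, and give the following loads:
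\begin{center}
\begin{tabular}{c|l|l}
Block & Variables (besides heights) & Loads\\ \hline
$S$ & $q_1,u_2,u_3$ & $q_1+u_2$, \ $q_1+u_3$\\
$X$ & $q$ & $q+h_2$ on the first axis, \ $q+h_1$ on the second\\
$Y$ & $q_1,q_2,u_3$ & sources $q_1+q_2+h_2$, \ $q_1+q_2+h_1$;\\
 & & through ports $q_1+u_3$, \ $q_2+u_3$\\
$Z$ & $q_1,q_2,q_3$ & $q_i+q_l+h_l$ on the $i$th axis, for $l\ne i$
\end{tabular}
\end{center}
The remaining matching equations say that glued ports have equal heights and
equal loads. In a cluster we take the input of $Y$ to be in its first
tetrahedron, and we impose $u_2=u_3=0$ on every tie. A tie thus forces two loads
to agree.

One cluster has a special role. A \emph{doubler} consists of an $X$, a $Y$ whose
input is glued to this $X$, and a tie from a source of this $Y$ to a second $X$.
We place the far axis of the second $X$ in cycle $j+1$ of an assembly, and the
other three segments in cycle $j$. We impose $q=0$ on both blocks $X$, and
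$q_2=u_3=0$ on $Y$. If cycle $j$ has height $\eta_j$, then $q_1=\eta_j$ in $Y$,
and the tie gives
\begin{equation}\label{e-double}
\eta_{j+1}=2\eta_j.
\end{equation}

A \emph{marked cluster} has one of the conditions $q_1=0$ or $u_3=0$ imposed on
each $Y$. In the second case we call the output through port \emph{weak}, and
require it to be unglued. All other outputs are \emph{strong}. If the heights
are positive, then induction along wires shows that strong outputs have positive
load. In particular, the two conditions on a $Y$ are mutually exclusive.

\begin{lemma}\label{l-vertex}
Assign positive heights to the segments of a marked cluster. Then its polyhedron
of solutions has a vertex. At any vertex, the load of an unglued strong output is
given by a linear form in the heights that involves a segment other than its own.
This form belongs to a finite list that depends only on the cluster.
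\end{lemma}

\begin{proof}
We claim that there is a ray of solutions along which every output load
increases. Without ties, we may freely increase the variables of $X$ and $Z$ and
each variable $q_2$ of a $Y$, since the inputs determine the rest. To join two
clusters by a tie, move along their rays until the two loads agree, and then
rescale the directions to keep them equal. So the polyhedron is non-empty, and it
has a vertex because it lies in an orthant.

Consider the matching equations together with the equations that set to zero
every variable that vanishes at the vertex. A square subsystem expresses the
variables as linear forms in the heights. It suffices to find a real solution of
the whole system, with heights allowed to vary and signs ignored, in which our
output has height $0$ and load $1$.

By the table, each load that is positive at the vertex contains the height of
another axis, or a variable that is not set to zero. Within a single block we can
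therefore prescribe the height and load of any one such port arbitrarily. All
glued ports have positive load at the vertex. So we can start at our output and
extend the solution block by block through the tree.
\end{proof}

\begin{lemma}\label{l-total}
For large $n$, the sum of $\sigma$ over all triangulations of size $n$ is at
least $(180.4\,n/3\ee)^{n/3}$.
\end{lemma}

\begin{proof}
Fix large constants $N$ and $m$. Form assemblies with $m$ cycles from marked
clusters that have at most $N$ segments each. At the ends of the cycles insert
$m-1$ doublers, which make the assembly connected, and the padding. All the
conditions that we impose set coordinates to zero, so they define an admissible
face of the solution cone. Slice this face by $\eta_1=1$. By (\ref{e-double})
the heights take $m$ distinct fixed values, and each vertex of the slice gives a
vertex normal surface.

For each cluster choose a vertex, depending only on the cluster and its heights.
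Once its two loads are fixed, a separator has one free variable $q_1$, which
ranges from $0$ to the smaller load. Choosing an endpoint for every separator,
and a vertex for the padding, gives a vertex of the slice. We allow both
endpoints if the two adjacent outputs are strong and have different loads, and
otherwise we take $q_1=0$.

Order the segments at random. Apart from an error of $O(1/n)$, the two clusters
beside a given separator are distinct, and their other segments receive
independent uniform heights. By Lemma~\ref{l-vertex}, two strong loads agree
with probability at most $A/m+O(1/n)$, where $A$ depends only on $N$. If there
are $w$ weak outputs, Jensen's inequality shows that we obtain on average at
least $2^{s-w-As/m-O(1)}$ vertices.

There is little repetition. Given the triangulation, the doublers, the padding
and the starting points, we know the axes and hence the blocks. The vertex then
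determines the markings. It also distinguishes ties from separators, since only
ties have $u_2=u_3=0$ and $q_1>0$. So each pair of a labelled triangulation and a
vertex surface arises at most $\exp(O(\sqrt n\log n))$ times.

Give each weak output weight $1/2$. Let $U$ be the resulting generating function
for marked clusters, and $U_N$ its truncation to at most $N$ segments. We will
show that, for large $N$,
\begin{equation}\label{e-max}
\max_{t>0}\bigl(t^2/8-U_N(t)\bigr)<0.00554<1/180.5.
\end{equation}
The lemma then follows from Lemma~\ref{l-saddle} with $b=2$, on taking $m$ large.

Let $y$ enumerate everything that can hang from a strong output, and let $z$
enumerate those structures that begin with a tie. Then $y=t+z+y^3+ty^2/2$. A tie
has mass $2$ once glued, and is followed by a cluster without ties in which one
strong output is distinguished and the others may carry further ties. Hence
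\[
z=2\,\frac{\partial}{\partial z}\Bigl(\frac{y^4}{8}+\frac{y^6}{6}\Bigr)
=\frac{y^3+2y^5}{1-3y^2-ty}.
\]
Suppose that $z$ converges at $t=0.218$. Then $y\ge t$, the denominator is
positive, and $y=F(y)$, where
\[
F(y)=t+y^3+\frac{ty^2}{2}+\frac{y^3+2y^5}{1-3y^2-ty}.
\]
However, $F$ is convex in this range, $F(0.3)>0.3027$, and $1<F'(0.3)<1.01$. The
tangent at $0.3$ gives $F(y)>y$ for all $y\ge t$, a contradiction.

The coefficients of $z$ are bounded by those of $2U'$, so $U$ has radius of
convergence at most $0.218$. Thus for any $t_1>0.218$, the maximum in
(\ref{e-max}) is attained below $t_1$ once $N$ is large. The smallest clusters
are $X$, $Z$, an $X$ with one $Y$, and two tied copies of $X$. They give
\[
U_N(t)\ge\tfrac18t^4+\bigl(\tfrac16+\tfrac34+\tfrac14\bigr)t^6.
\]
Finally, $t^2/8-t^4/8-7t^6/6$ is increasing on $[0,0.3]$ and is less than
$0.005533$ at $t=0.218$. This proves (\ref{e-max}).
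\end{proof}

\section{Average Growth}\label{s-average}

We can now prove the three results on normal surfaces.

\begin{theorem}\label{t-standard}
For all sufficiently large $n$ we have $(5/3)^n\le\smean_n\le3^n$. In
particular $\smean_n\notin O(\phi^n)$, and (\ref{e-conj}) fails for infinitely
many $n$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{t-census} and Lemma~\ref{l-total},
since $(5/3)^3\lambda<180.1$.

For the upper bound, Theorem~\ref{t-census} and the inequality $\sigma\le128^n$
show that triangulations of defect at least $n/\sqrt{\log n}$ contribute $o(1)$
to the mean. Consider a triangulation with smaller defect $d$. Its admissible
solutions lie in $3^{O(d)}$ faces of the cone, one for each choice of
quadrilateral types outside the good blocks and the blocks $S$.

On such a face a solution is determined by its intersection numbers with the
edges, so the dimension is at most $n+v$. The heights are constant along runs,
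and so give only $O(d)$ distinct inequalities. By the table and
(\ref{e-counts}), the number of facets is at most
\[
3k_S+k_X+3k_Y+3k_Z+O(d)=7k_X+6k_Y+12k_Z+O(d)\le7n/3+O(d).
\]
McMullen's theorem \cite{mcmullen} implies that a polytope with $f$ facets and
dimension $2j$ or $2j+1$ has at most $2\binom{f-j}{j}$ vertices. For $f=7n/3$
this increases with $j$ up to $j=n/2$. Hence
$\sigma\le\binom{11n/6}{n/2}\ee^{o(n)}\in O(2.93^n)$.
\end{proof}

\begin{theorem}\label{t-quad}
We have $\smean^Q_n\le\exp(O(n^\gamma))$. Moreover, there is a deterministic
algorithm that lists all quadrilateral vertex surfaces of any triangulation, and
whose mean running time over triangulations of size $n$ is $\exp(O(n^\gamma))$.
\end{theorem}

\begin{proof}
In a wedge $aa'bc$, an admissible solution can use only the quadrilateral that
separates $aa'$ from $bc$. By Lemma~\ref{l-cone}, the edge cycle containing $ab$
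and $a'b$ enters the tetrahedron through the cone $aa'b$ at one of these, and
leaves through it at the other. The two slopes of the quadrilateral therefore
cancel. The same is true at $ac$ and $a'c$, so this coordinate does not appear in
Tollefson's equations at all.

It follows that this single quadrilateral spans an extreme ray, and that no
other admissible extreme ray uses the wedge. Suppose that $w$ tetrahedra are not
wedges. An extreme ray is determined by its support, so $\sigma^Q\le n+4^w$. We
can find the wedges, and test each of the $4^w$ supports by linear algebra, in
time $4^wn^{O(1)}$. Lemma~\ref{l-blocks} gives $w\in O(d)$, and by
Theorem~\ref{t-census} the mean of $4^{O(d)}$ is $\exp(O(n^\gamma))$.
\end{proof}

\begin{theorem}\label{t-fund}
Both the maximum and the mean of $\sigma^F$ over triangulations of size $n$ are
$2^{\Theta(n^2)}$.
\end{theorem}

\begin{proof}
The upper bound is from \cite{hlp}. For the lower bound, let
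$m=\lfloor n/12\rfloor$. Form an assembly with $m$ cycles from $m-1$ doublers
and $m$ single blocks $X$, placing the $2m$ segments of the latter consecutively
in the last cycle. This has $12m-9$ tetrahedra; pad it to size $n$ in the first
cycle. Consider the face given by the doubler conditions and by $q=0$ on each
single $X$.

On this face, $2m-1$ consecutive separators have both loads equal to
$2^{m-1}\eta_1$. For $\eta_1=1$, their variables $q_1$ can take any integer values
between $0$ and $2^{m-1}$, and every such choice extends to a normal surface.
Write this surface as a sum of fundamental surfaces, which must lie in the same
face. Exactly one summand has $\eta_1=1$. The others have $\eta_1=0$, and so
vanish on these separators. Different choices therefore give different
fundamental surfaces, and $\sigma^F\ge2^{(m-1)(2m-1)}$.

There are only $2^{O(n\log n)}$ triangulations of size $n$, so this one example
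also gives the lower bound for the mean.
\end{proof}

\section{Conclusions}

On average, the three usual generating sets for normal surfaces have
subexponential, exponential and superexponential size. For large random inputs,
the exponential cost of computing standard vertex surfaces by way of
quadrilateral coordinates \cite{convert} must therefore arise in the conversion
step.

Our results are asymptotic, and they do not identify the first $n$ at which
(\ref{e-conj}) fails. They do suggest why the census gave no warning. The
formula for $M_n$ predicts a ratio of about $5$ between consecutive census sizes
near $n=10$, whereas the observed ratio is about $14.7$ \cite{bps}. The available
data is thus still far from the limiting regime.

The exact growth rate of $\smean_n$ remains open, as does the best value of
$\gamma$. Moreover, uniformly random triangulations are full of cones and snapped
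balls, which simplification routines tend to remove. A natural next problem is to
find the corresponding averages over 0-efficient \cite{jr} or minimal
triangulations.

\end{document}
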